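\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\vphi}{\varphi}

\begin{document}
\title{Products and Horn Sentences: Preservation over Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn sentences are preserved under direct products. Over arbitrary structures the converse fails, and reduced products are needed to characterize them. Over finite structures there is no such distinction, so the converse becomes a natural candidate for a finite preservation theorem. We show that it is false, and determine exactly the quantifier prefixes for which it holds: those of the form $\forall^*\exists^*$, and the single further prefix $\exists\forall$. We also give a syntactic class which does capture preservation under products in the finite, with no increase in quantifier rank. Neither of the positive results can be made effective.
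\end{abstract}

\section{Introduction}

A preservation theorem matches a closure property of models with a syntactic form. Restricting to finite models weakens both the hypothesis and the conclusion, so each such theorem has to be examined afresh. The \L o\'s--Tarski theorem fails in the finite \cite{tait}, while the homomorphism preservation theorem survives \cite{rossman}. Further cases are discussed in \cite{ag,bcy}. In this paper we treat preservation under direct products.

\subsection*{The setting}
Horn showed that the sentences now named after him are preserved under direct products \cite{horn}. Chang and Morel refuted the converse with the sentence describing Boolean algebras that have an atom \cite{cm}. Keisler and Galvin proved that the Horn sentences are, up to equivalence, those preserved under \emph{reduced} products \cite{keisler,galvin}. Weinstein characterized preservation under direct products, and showed that for $\forall^*\exists^*$ sentences the two notions agree \cite{weinstein}.

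These results do not decide the finite case. A reduced product of finitely many structures is a direct product, and every non-trivial finite Boolean algebra has an atom. Moreover, a sentence may be preserved under products of its finite models without being preserved in general.

Call a sentence \emph{product-closed in the finite} if the product of any two of its finite models is a model. Call two sentences \emph{finitely equivalent} if they have the same finite models. We ask whether every sentence which is product-closed in the finite is finitely equivalent to a Horn sentence.

\subsection*{Main Results}
Our first result answers this question for every quantifier prefix.

\begin{theorem}\label{main}
For a word $\pi\in\{\forall,\exists\}^+$, the following are equivalent:
\begin{enumerate}
\item Over every finite relational vocabulary, every prenex sentence with prefix $\pi$ which is product-closed in the finite is finitely equivalent to a Horn sentence.
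\item $\pi\in\forall^*\exists^*$, or $\pi=\exists\forall$.
\end{enumerate}
If (2) fails, there is a counterexample whose finite models cannot be axiomatized even by an infinite set of Horn sentences with a bounded number of variables.
\end{theorem}

The bound on variables is needed: every product-closed class of finite structures has some infinite Horn axiomatization (Proposition~\ref{infinite}).

In Section~2 we define a decidable class of \emph{product sentences}, each of which is preserved under products of arbitrary structures.

\begin{theorem}\label{transfer}
A sentence of quantifier rank $q$ is product-closed in the finite iff it is finitely equivalent to a product sentence of rank $q$.
\end{theorem}

There are only finitely many product sentences of a given rank. Nevertheless, the right one cannot be computed.

\begin{theorem}\label{noalg}
No algorithm, given a $\forall^*\exists^*$ sentence which is product-closed in the finite, computes a finitely equivalent sentence preserved under products of arbitrary structures. In particular, none computes a finitely equivalent Horn sentence.
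\end{theorem}

\subsection*{Scope}
The problem solved here is a modest one, and we have not found it posed explicitly in print. It is different from the better-known question of Alechina and Gurevich \cite{ag}, which concerns substructures together with products, and which we do not settle. The composition method we use is due to Mostowski and to Feferman and Vaught \cite{most,fv}. The $\forall^*\exists^*$ case adapts Weinstein's theorem, and our counterexamples use the Chang--Morel idea that an atomless reduced power loses a witness. Our claims concern finite structures. We claim no priority for their analogues over arbitrary structures.

\section{Types and Products}

Vocabularies are finite and relational, with symbols of positive arity. Equality is available, and structures are non-empty. A \emph{Horn formula} is built using $\wedge,\forall,\exists$ from disjunctions of literals with at most one positive literal. Filters are proper. In a reduced product $\prod_{i\in I}A_i/F$, an atomic formula holds iff the set of coordinates at which it holds belongs to $F$.

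We use the following classical result; see \cite[Section 6.2]{ck}.

\begin{theorem}[Keisler, Galvin]\label{kg}
A first-order sentence is preserved under reduced products iff it is logically equivalent to a Horn sentence.
\end{theorem}

\subsection{Product sentences}

Write $\at(\bar a)$ for the set of atomic formulas in $x_1,\dots,x_n$, including equalities, which are true of the tuple $\bar a$. Define
\[
\tp_0(A,\bar a)=\at(\bar a),\qquad
\tp_{q+1}(A,\bar a)=\{\tp_q(A,\bar ab)\mid b\in A\}.
\]
These belong to finite semigroups $T^n_q$. The elements of $T^n_0$ are the sets of atomic formulas in $x_1,\dots,x_n$, multiplied by intersection. The elements of $T^n_{q+1}$ are the non-empty subsets of $T^{n+1}_q$, multiplied elementwise.

Each $t\in T^n_q$ has a Hintikka formula $\chi_t$ of rank $q$, which says that the type is $t$. We write $A\equiv_q B$ if $\tp_q(A)=\tp_q(B)$. This holds iff $A$ and $B$ satisfy the same sentences of rank $\le q$, iff Duplicator wins the $q$-round Ehrenfeucht--Fra\"iss\'e game \cite{libkin}.

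\begin{lemma}[\cite{most,fv}]\label{comp}
\begin{enumerate}
\item $\tp_q(A\times B)=\tp_q(A)\cdot\tp_q(B)$.
\item If $A_i\equiv_q B_i$ for all $i\in I$, then $\prod A_i/F\equiv_q\prod B_i/F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is proved, with parameters, by induction on $q$. An atomic formula holds in a product iff it holds in both factors, and the two coordinates of a further element can be chosen independently.

For (2), Duplicator fixes a representative of each element played, and follows a winning strategy in every coordinate. Each atomic formula then holds at the same set of coordinates on both sides.
\end{proof}

A \emph{product sentence} of rank $q$ is a disjunction $\bigvee_{t\in U}\chi_t$, where $U\subseteq T^0_q$ is closed under multiplication. By Lemma~\ref{comp}(1), it is preserved under binary products of arbitrary structures.

\begin{proof}[Proof of Theorem~\ref{transfer}]
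Let $\vphi$ have rank $q$ and be product-closed in the finite. Let $U$ be the set of $q$-types of its finite models. By Lemma~\ref{comp}(1), $U$ is closed under multiplication. Every finite model of $\vphi$ has its type in $U$, and every structure with type in $U$ satisfies $\vphi$. So $\bigvee_{t\in U}\chi_t$ is finitely equivalent to $\vphi$. The converse is immediate.
\end{proof}

\subsection{Horn closures}

\begin{lemma}\label{closure}
For every class $\KK$ of finite structures and every $r\ge1$, there is a Horn sentence whose models are exactly the structures $\equiv_r$-equivalent to a reduced product of members of $\KK$.
\end{lemma}
\begin{proof}
These structures form a union of $r$-types, and so are the models of a sentence $\eta$. Suppose $B_j\models\eta$ for $j\in J$, say $B_j\equiv_r C_j=\prod_{i\in I_j}A_{ji}/F_j$ with $A_{ji}\in\KK$. By Lemma~\ref{comp}(2), $\prod B_j/F\equiv_r\prod C_j/F$. The latter is isomorphic to the reduced product of all the $A_{ji}$ over the filter
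\[
\Big\{X\subseteq\bigsqcup_j I_j\ \Big|\ \{j\mid X\cap I_j\in F_j\}\in F\Big\}.
\]
Thus $\eta$ is preserved under reduced products, and Theorem~\ref{kg} applies.
\end{proof}

\begin{proposition}\label{criterion}
If every reduced product of finite models of $\vphi$ satisfies $\vphi$, then $\vphi$ is finitely equivalent to a Horn sentence.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{closure} to the finite models of $\vphi$, with $r$ the rank of $\vphi$. The resulting sentence holds in each of these models, and it implies $\vphi$.
\end{proof}

Given a filter $F$ on $I$, call $S\subseteq I$ \emph{essential} if $I\setminus S\notin F$. In a finite partition of $I$, the union of the essential cells belongs to $F$. More generally, any finite partition of an essential set has an essential cell.

\begin{lemma}\label{cells}
Let $\bar a=(\bar a_i)_{i\in I}$ represent a tuple in $\prod A_i/F$, and suppose $\at(\bar a_i)$ is constant on each cell of a finite partition of $I$. Then the atomic type of $\bar a$ in the reduced product is the intersection of the types on the essential cells.
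\end{lemma}
\begin{proof}
An atomic formula true on all essential cells is true on a set in $F$. One that is false on an essential cell $S$ is true only on a subset of $I\setminus S\notin F$.
\end{proof}

\section{The Positive Cases}

By Proposition~\ref{criterion}, it is enough in each case to show that the sentence holds in all reduced products of its finite models.

\subsection{The prefixes $\forall^*\exists^*$}

\begin{proposition}\label{ae}
Let $\KK$ be a class of finite structures closed under binary products. Let $\vphi=\forall\bar x\exists\bar y\,\theta$, with $\theta$ quantifier-free, hold throughout $\KK$. Then $\vphi$ holds in every reduced product of members of $\KK$.
\end{proposition}
\begin{proof}
Let $(\bar a_i)_{i\in I}$ represent a value for $\bar x$ in $\prod A_i/F$. Put
\[
E_i=\{\at(\bar a_i\bar b)\mid \bar b\in A_i^{|\bar y|}\},
\]
and partition $I$ according to the value of $E_i$. There are finitely many cells. Choose an index $i(S)$ in each essential cell $S$.

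The finite product $\prod_S A_{i(S)}$ belongs to $\KK$. So it contains a witness $(\bar b_S)_S$ for $\theta$ over $(\bar a_{i(S)})_S$. For each $i\in S$, choose $\bar b_i$ with $\at(\bar a_i\bar b_i)=\at(\bar a_{i(S)}\bar b_S)$, which is possible since $E_i=E_{i(S)}$. Choose $\bar b_i$ arbitrarily on the other cells. By Lemma~\ref{cells}, $\bar a\bar b$ has the same atomic type as the tuple in the finite product, and so satisfies $\theta$.
\end{proof}

\begin{proposition}\label{infinite}
Every class $\KK$ of finite structures closed under isomorphism and binary products is the class of finite models of a set of Horn sentences.
\end{proposition}
\begin{proof}
Let $B\notin\KK$ have $n$ elements. The statement ``this structure is not isomorphic to $B$'' is expressed by a $\forall^n\exists$ sentence true throughout $\KK$. By Proposition~\ref{ae}, it holds in all reduced products of members of $\KK$. Hence the Horn sentence of Lemma~\ref{closure}, with $r=n+1$, holds in $\KK$ and fails in $B$.
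\end{proof}

\subsection{The prefix $\exists\forall$}

The idea is that a sentence $\exists x\forall y\,\theta$ says nothing about the relations between two elements other than its witness. We may therefore enrich these relations until one coordinate of a finite product can imitate infinitely many.

\begin{proposition}\label{ea}
Let $\vphi=\exists x\forall y\,\theta(x,y)$, with $\theta$ quantifier-free, be product-closed in the finite. Then $\vphi$ holds in every reduced product $R=\prod_{i\in I}A_i/F$ of finite models of $\vphi$.
\end{proposition}
\begin{proof}
\emph{Separating the finite part.}
By Lemma~\ref{comp}(2), we may assume that only finitely many different structures occur as factors. Partition $I$ according to the factor, and ignore the inessential cells.

Suppose a cell has a bound on the number of essential sets into which it can be partitioned. A partition attaining the bound consists of sets on which $F$ restricts to an ultrafilter. An ultrapower of a finite structure is isomorphic to that structure, so these cells together contribute a finite product $D$ of factors. If there are no such cells, omit $D$ in what follows. If there are no other cells, then $R\cong D$ and we are done.

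Otherwise, let the remaining cells be $I_1,\dots,I_h$, with factors $C_1,\dots,C_h$. Each $I_j$ can be partitioned into any prescribed finite number of essential sets. Choose $N\ge\max(2,|C_1|,\dots,|C_h|)$, and put $B=\prod_j C_j^N$. This is a finite model of $\vphi$. Let $w\in B$ be a witness for $x$.

\emph{Enriching $B$.}
Call a relational atomic formula \emph{mixed} if it contains both $x$ and $y$. Let $\mu_1,\dots,\mu_s$ list all sets of mixed formulas. Define a structure $\widehat B$ on
\[
\{w\}\cup\big((B\setminus\{w\})\times\mathbb Z_{2s+1}\big)
\]
as follows.
\begin{itemize}
\item The element $w$, the elements $(b,t)$, and the pairs $(w,(b,t))$ have the atomic types of $w$, $b$, and $(w,b)$ in $B$, respectively.
\item For $1\le k\le s$, the mixed formulas true of $((b,t),(b',t+k))$ are exactly those in $\mu_k$.
\item No other relations hold.
\end{itemize}
The second clause treats each unordered pair at most once, so the definition is consistent. By the first clause, $w$ witnesses $\widehat B\models\vphi$.

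Say that $(b,t)$ \emph{lies over} $b$, and that $w$ lies over itself. The construction has two properties.
\begin{enumerate}
\item[(a)] If $\hat c\ne w$, $b\ne w$, and $\mu$ is any set of mixed formulas, there is $z\neq\hat c$ over $b$ such that the mixed formulas true of $(\hat c,z)$ are exactly $\mu$.
\item[(b)] If $\hat c$ lies over $c$ and $b\in B$, there is $z$ with $\at(\hat c,z)=\at(c,b)$.
\end{enumerate}
Property (a) is the second clause. For (b), take $z=\hat c$ if $b=c$, use the first clause if exactly one of $b,c$ is $w$, and otherwise use (a).

Let $n$ be the number of sets of atomic formulas in $x,y$. The finite product $D\times\widehat B^n$ satisfies $\vphi$. Let $(d,\hat c_1,\dots,\hat c_n)$ be a witness, with $\hat c_l$ lying over $c_l$.

\emph{Claim.} For all non-empty $Y_1,\dots,Y_n\subseteq B$, the set
\[
\tau=\bigcap_{l=1}^n\ \bigcap_{b\in Y_l}\at(c_l,b)
\]
equals $\bigcap_l\at(\hat c_l,z_l)$ for some $z_1,\dots,z_n\in\widehat B$.

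If every $Y_l$ is a singleton, this follows from (b). If every $\hat c_l$ is $w$, then $\tau$ is an intersection of at most $n$ distinct sets $\at(w,b)$. We realize these in the $n$ coordinates by (b), with repetitions if needed.

In the remaining case, some $Y_l$ has two elements, so $x=y$ does not belong to $\tau$. Also some $\hat c_l\neq w$, say $\hat c_1$. Let $Y=\bigcup_l Y_l$, and let $S_j\subseteq C_j$ consist of all entries occurring in the $C_j^N$-components of members of $Y$. Since $|Y|\ge2$, some $S_j$ has at least two elements. By the choice of $N$, at least two elements of $B$ have exactly the entries $S_j$ in their $j$-th component for every $j$. Choose one, $b^*$, different from $w$. Then $\at(b^*)=\bigcap_{b\in Y}\at(b)$.

By (a), choose $z_1\ne\hat c_1$ over $b^*$ so that the mixed formulas true of $(\hat c_1,z_1)$ are those in $\tau$. For $l\ge2$, choose any $b_l\in Y_l$ and use (b) to obtain $z_l$ with $\at(\hat c_l,z_l)=\at(c_l,b_l)$. The intersection $\bigcap_l\at(\hat c_l,z_l)$ has the following parts:
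\begin{itemize}
\item its formulas in $x$ alone are given by $\bigcap_l\at(c_l)$;
\item its formulas in $y$ alone are given by $\at(b^*)$;
\item its mixed formulas are those of $\tau$;
\item it omits $x=y$.
\end{itemize}
So it equals $\tau$, which proves the Claim.

\emph{A witness in $R$.}
Partition each $I_j$ into essential sets $I_{j,l,m}$, for $1\le l\le n$ and $1\le m\le N$. Define $c\in R$ to be $d$ on the finite part, and to be constantly the $(j,m)$-entry of $c_l$ on $I_{j,l,m}$.

Let $e\in R$, with component $e_D$ in $D$. Let $Y_{j,l,m}\subseteq C_j$ be the non-empty set of values which $e$ takes on an essential subset of $I_{j,l,m}$. Put $Y_l=\prod_{j,m}Y_{j,l,m}\subseteq B$. By Lemma~\ref{cells},
\[
\at(c,e)=\at(d,e_D)\cap\bigcap_l\bigcap_{b\in Y_l}\at(c_l,b).
\]
By the Claim, this is the atomic type of the witness $(d,\hat c_1,\dots,\hat c_n)$ together with some element of $D\times\widehat B^n$. Hence $\theta(c,e)$ holds, and $R\models\vphi$.
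\end{proof}

Propositions~\ref{criterion}, \ref{ae} and~\ref{ea} prove $(2)\Rightarrow(1)$ in Theorem~\ref{main}.

\section{The Negative Cases}

A prefix outside $\forall^*\exists^*$ contains the factor $\exists\forall$. If it is not itself $\exists\forall$, it contains one of
\[
\exists\exists\forall,\qquad\forall\exists\forall,\qquad\exists\forall\forall,\qquad\exists\forall\exists .
\]
Since vacuous quantifiers may be added, it suffices to treat these four. A single pair of structures will serve for all of them.

\subsection{Four sentences}

The vocabulary has unary symbols $N,P,Q$ and a binary symbol $E$. Put
\begin{align*}
\sigma(x,y)&:=\neg Nx\wedge\big(Exy\to Ny\wedge(Py\vee Qy)\big),\\
\nu(x,y)&:=Nx\wedge\big(Exy\to Ny\wedge Py\wedge Qy\big).
\end{align*}
An element $a$ is \emph{special} if $\forall y\,\sigma(a,y)$, and \emph{neutral} if $\forall y\,\nu(a,y)$. In a product, a pair of neutral elements is neutral, and a special element paired with a neutral one is special. Define
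\begin{align*}
\vphi_1&:=\exists x\exists z\forall y\,\big(\sigma(x,y)\wedge\nu(z,y)\big),\\
\vphi_2&:=\forall z\exists x\forall y\,\big((Nz\to\sigma(x,y))\wedge(\neg Nz\to\nu(x,y))\big),\\
\vphi_3&:=\exists x\forall y\forall z\,\big(\sigma(x,y)\wedge(Ny\to\nu(y,z))\big),\\
\vphi_4&:=\exists x\forall y\exists z\,\big((Nx\wedge\neg\nu(x,z))\vee(\sigma(x,y)\wedge Nz\wedge Ezz)\big).
\end{align*}

\begin{proposition}\label{closed}
Each $\vphi_i$ is preserved under binary products.
\end{proposition}
\begin{proof}
$\vphi_1$ says that there is a special element and a neutral element, which is preserved by the remarks above. Special elements lie outside $N$ and neutral ones inside it, so $\vphi_2$ is equivalent to $\vphi_1$.

$\vphi_3$ says that there is a special element, and that all elements of $N$ are neutral. The second condition passes to products. Let $a\in A$ and $b\in B$ be special. If $b$ has no $E$-successor, then $(a,b)$ is special. Otherwise a successor $b'$ of $b$ lies in $N$ and so is neutral, and $(a,b')$ is special.

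$\vphi_4$ says that either (i) some element of $N$ is not neutral, or (ii) there is a special element and an element of $N$ with a loop. In both cases some edge leaves an element of $N$. If one factor satisfies (i), pairing an offending edge with such an edge of the other factor gives (i) in the product. If neither does, both satisfy (ii), and their looped elements of $N$ are neutral. Then the product satisfies (ii).
\end{proof}

\subsection{A reduced power and its finite approximations}

Let $G$ have universe $\{s,p,q,o\}$, with
\[
N=\{p,q,o\},\quad P=\{p,o\},\quad Q=\{q,o\},\quad
E=\{(s,p),(s,q),(p,o),(q,o),(o,o)\}.
\]
Here $s$ is special and all elements of $N$ are neutral. So $G$ satisfies all four sentences.

Let $R$ be the reduced power of $G$ over the cofinite filter on $\omega$. It has the following form. The constant sequence $o$ is the \emph{root}. It belongs to $N$, $P$ and $Q$, and it is the unique successor of every element of $N$. The other elements fall into \emph{blocks}, one for each infinite $S\subseteq\omega$ modulo finite sets.
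\begin{itemize}
\item The \emph{targets} of the block $S$ take values in $\{p,q\}$ on $S$, and are $o$ elsewhere. They belong to $N$. Exactly one is in $P$, exactly one other is in $Q$, and infinitely many are in neither.
\item The \emph{sources} of the block $S$ are $s$ on $S$, and take values in $\{p,q,o\}$ elsewhere. They belong to none of $N,P,Q$. The successors of a source are exactly the targets of its block.
\end{itemize}
The block $S=\omega$ has one source. There are infinitely many other blocks, which we call \emph{ordinary}, and each has infinitely many sources.

For $m\ge1$, let $H_m$ be the finite structure obtained from this description by replacing every ``infinitely many'' with ``exactly $m$''.

\begin{proposition}\label{mimic}
$H_m$ satisfies every Horn sentence with at most $m$ variables which is true in $G$, but satisfies none of $\vphi_1,\dots,\vphi_4$.
\end{proposition}
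\begin{proof}
Horn sentences true in $G$ are true in $R$. For the first assertion, it therefore suffices that Duplicator wins the $m$-pebble game on $R$ and $H_m$ \cite{libkin}.

She matches root with root, and maintains a bijection between the blocks containing pebbles, taking ordinary blocks to ordinary blocks. Within matched blocks she preserves equality and the four roles: source, $P$-target, $Q$-target, and other target. When a pebble is placed, at most $m-1$ others are on the board. So an unused ordinary block is available when needed, and so is an unused element of any role that has $m$ or more occupants. Roles with a single occupant are matched with each other. These conditions give a partial isomorphism.

For the second assertion, every element of $H_m$ outside $N$ is a source, and has a successor outside $P\cup Q$. So there is no special element. Every element of $N$ is neutral. Hence all four sentences fail.
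\end{proof}

Suppose a set of Horn sentences with at most $m$ variables had the same finite models as $\vphi_i$. It would hold in $G$, hence in $H_m$, contradicting Proposition~\ref{mimic}. With Proposition~\ref{closed}, this completes the proof of Theorem~\ref{main}.

\section{Effectivity}

We use two-counter machines \cite{minsky}, started in state $0$ with both counters zero.

\begin{lemma}\label{machine}
From a machine $M$ one can compute a $\forall^*\exists^*$ Horn sentence $\theta_M$ which has a finite model iff $M$ halts, and which has no model with all relations empty.
\end{lemma}
\begin{proof}
Use a unary symbol $Z$, a binary symbol $S$, binary symbols $C_j$ for the states $j$, and $4$-ary symbols $T_{jk}$ for pairs of states. Include $\exists x\,Zx$, $\forall x\exists y\,Sxy$, and the universal closure of $Zx\wedge Zy\to C_0xy$.

An instruction in state $j$ which increments the first counter and moves to $k$ gives
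\[
C_jxy\wedge Sxx'\ \to\ C_kx'y\wedge T_{jk}xyx'y .
\]
A test which moves to $k$ on zero, and otherwise decrements and moves to $l$, gives
\[
C_jxy\wedge Zx\to C_kxy\wedge T_{jk}xyxy,\qquad
C_jxy\wedge Sx'x\to C_lx'y\wedge T_{jl}xyx'y .
\]
The second counter is treated in the same way. Finally, add universal Horn clauses saying that the $T_{jk}$ together form a transitive irreflexive relation on triples $(j,x,y)$.

In any model, choose $e_0\in Z$ and a sequence with $Se_ne_{n+1}$. The map $(j,a,b)\mapsto(j,e_a,e_b)$ sends the run of $M$ to a $T$-chain. If the run is infinite, the model must therefore be infinite.

If $M$ halts, choose $L$ larger than every counter value in the run. Take the universe $\{0,\dots,L\}$, with $Z=\{0\}$ and $S=\{(n,n+1)\mid n<L\}\cup\{(L,L)\}$. Let the $C_j$ describe the configurations of the run, and the $T_{jk}$ their order in time. A halting run repeats no configuration, so this is a model.
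\end{proof}

\begin{proof}[Proof of Theorem~\ref{noalg}]
Let $W_1,W_2$ be disjoint, recursively enumerable, recursively inseparable sets. Given $e$, compute machines $M_1,M_2$ such that $M_i$ halts iff $e\in W_i$. Write $\theta_{M_1}$ and $\theta_{M_2}$ over disjoint vocabularies. Let $\rho_i$ be the conjunction of $\theta_{M_i}$ with the statement that all relations of the other vocabulary are empty, and put $\vphi_e=\rho_1\vee\rho_2$.

This sentence can be put in $\forall^*\exists^*$ form. At most one $\rho_i$ has a finite model, and each is Horn. So $\vphi_e$ is product-closed in the finite.

Suppose an algorithm produces $\psi_e$, finitely equivalent to $\vphi_e$ and preserved under products of arbitrary structures. Then $\psi_e\wedge\rho_1$ and $\psi_e\wedge\rho_2$ cannot both be satisfiable. If they were, the product of two models would be a model of $\psi_e$ with all relations empty. A sentence true in an infinite structure of this kind is also true in all sufficiently large finite ones. So $\psi_e$ would have a finite model with all relations empty, whereas $\vphi_e$ has none.

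By searching for proofs, we can therefore compute some $i(e)\in\{1,2\}$ such that $\psi_e\wedge\rho_{i(e)}$ is unsatisfiable. If $e\in W_i$, a finite model of $\rho_i$ satisfies $\psi_e$, so $i(e)\ne i$. Thus $\{e\mid i(e)=2\}$ is a recursive set which contains $W_1$ and is disjoint from $W_2$. This is a contradiction.
\end{proof}

\section{Further Directions}

\textbf{Restricted vocabularies.}
Our counterexamples use one binary and three unary symbols, and do not use equality. The list of good prefixes may be longer for a fixed smaller vocabulary, such as that of undirected graphs.

\textbf{The shape of the Horn sentence.}
The positive cases pass through the Keisler--Galvin theorem, which does not control the prefix of the resulting sentence. A direct construction for $\exists\forall$ would show how many quantifiers are needed.

\subsection*{Concluding remarks}
Over finite structures, closure under products always gives a Horn theory. First-order definability does not make that theory finitely axiomatizable, or even bound its number of variables. The obstruction is a finite structure which imitates an atomless reduced power, and Theorem~\ref{main} identifies exactly the prefixes able to detect it.

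\end{document}
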